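\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,a4}

\title[Newton's Method for Meromorphic Functions]
{Immediate Basins of Newton's Method for Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PK}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\remark}{\medskip\noindent{\sc Remark. }}

\begin{document}

\begin{abstract}
For Newton's method of an entire function, every immediate basin is
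simply connected and unbounded. We give the sharp extension of this
theorem to meromorphic functions: a pole of order $m$ accounts for at
most $\lceil \log 4/\log(1+1/m)\rceil$ exceptions, and this bound is
attained for every finite list of pole orders. We also determine
separately the largest possible numbers of multiply connected and of
bounded immediate basins.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method finds a root of a function $f$ whenever it is started
in the immediate basin of that root. If this basin is unbounded, then
the root can be found from far away. Poles of $f$ can destroy this
property: the Newton map of $z/(z-1)$ is $z^2$, so the basin of the
root is the unit disk.

In the absence of poles, the topology of immediate basins is well
understood. They are simply connected and unbounded, by work of
Przytycki~\cite{Prz} for polynomials and of Mayer and
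Schleicher~\cite{MS} for entire functions. Shishikura~\cite{Shi} (for
polynomials) and Bara\'nski, Fagella, Jarque and
Karpi\'nska~\cite{BFJK1} (for entire functions) proved that in fact
all Fatou components are simply connected. Hubbard, Schleicher and
Sutherland~\cite{HSS} estimated the width of the channels through
which the basins of a polynomial reach $\infty$.

A pole of $f$ is a repelling fixed point of the Newton map, and it is
known that such fixed points are needed for the theorem of \cite{MS}
to fail. For multiply connected basins this is due to
Przytycki and Shishikura~\cite{Prz,Shi} and to Fagella, Jarque and
Taix\'es~\cite{FJT}; for bounded simply connected basins, see
\cite[Theorem~B]{BFJK2}. Nayak, Pal and Phogat~\cite{NPP} proved
connectivity of the Julia set for the Newton maps of certain classes
of rational functions. These results do not say how many basins can be
affected once poles are present.

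We answer this question. Call a root \emph{exceptional} if its
immediate basin is bounded or multiply connected, and put
\[
 \nu(m):=\left\lceil\frac{\log 4}{\log(1+1/m)}\right\rceil ,
 \qquad\text{so that}\quad \nu(1),\nu(2),\nu(3),\ldots=2,4,5,7,8,\ldots
\]
Our main result is that \emph{a meromorphic function whose poles have
orders $m_1,\dots,m_p$ has at most $\nu(m_1)+\dots+\nu(m_p)$
exceptional roots, and at most $p$ multiply connected immediate
basins; both bounds are attained for every choice of $m_1,\dots,m_p$}
(Theorems~\ref{ThmMain} and~\ref{ThmSharp}). The case $p=0$ is the
main theorem of \cite{MS}. The bounds hold in a local form which allows
infinitely many poles, and there is no hypothesis on growth or on
singular values. As an application, \emph{all immediate basins for the
Riemann zeta function are simply connected, and all of them, except
possibly that of $-2$, are unbounded} (Corollary~\ref{CorZeta}).

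We also find the largest possible number of bounded immediate basins,
as the solution of an explicit finite optimization problem
(Theorem~\ref{ThmBounded}). \emph{It equals $\nu(m)-1$ for one pole of
order $m$, and $2p-1$ for $p\ge1$ simple poles.}

The upper bounds combine the pull-back of paths from \cite{MS}, the
use of the fixed point formula in \cite{HSS}, and the inequality of
Pommerenke, Levin and Yoccoz \cite{Pom,Lev,Hub}. For the examples, we
show that this inequality is the only obstruction. To count bounded
basins which are multiply connected, we use an estimate modeled on the
Brownian loop measure \cite{LW,WX}.

\section{Immediate Basins}
\label{SecBasins}

Let $f$ be a meromorphic function on $\C$ which is not a polynomial of
degree at most one, and let $N=N_f=\id-f/f'$. We regard $N$ as a
holomorphic map $X\to\Cc$, where $X=\Cc$ if $N$ is rational and $X=\C$
otherwise. The words \emph{root} and \emph{pole} always refer to $f$.
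The finite fixed points of $N$ are the roots and the poles. A root of
multiplicity $k$ has multiplier $1-1/k$, and a pole of order $m$ has
multiplier $1+1/m$.

\begin{Definition}[Immediate basin]
The \emph{basin} of a root $\xi$ consists of those points of $X$ whose
orbits are defined for all times and tend to $\xi$. Its component
$U_\xi$ containing $\xi$ is the \emph{immediate basin}.
\end{Definition}

Closures and boundaries are taken in $\Cc$. The closure of $U_\xi$
meets no other immediate basin. Hence a fixed point in
$\ovl{U_\xi}\sm\{\xi\}$ lies on $\partial U_\xi$ and is a pole or
$\infty$. We write $\HH$ for the upper half plane, and we will often
use the function
\[
 w(t):=\frac1{\log(1+1/t)}=\int_0^1t^s(1+t)^{1-s}\,ds,\qquad w(0):=0 .
\]
It is continuous, strictly increasing and concave on $[0,\infty)$, and
therefore subadditive.

\subsection{Pulling Back Paths}

\begin{Lemma}[Landing]
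\label{LemLanding}
Let $g\colon X\to\Cc$ be holomorphic, $g\ne\id$, and let
$\delta\colon[0,1]\to W$ be a path in a domain $W$. Let
$\eta_n\colon W\to X$, $n\ge0$, be holomorphic maps with
\begin{equation}\label{EqChain}
 g\circ\eta_{n+1}=\eta_n,\qquad
 \eta_{n+1}(\delta(0))=\eta_n(\delta(1)).
\end{equation}
Suppose that the sets $\eta_n(W)$, $n\ge1$, lie in a compact subset of
$X$ other than $\Cc$, and that $\eta_n(W)\cap\eta_{n'}(W)=\emptyset$
whenever $|n-n'|$ exceeds some constant. Then $\eta_n$ converges
locally uniformly to a fixed point of $g$.
\end{Lemma}

\begin{proof}
The $\eta_n$ form a normal family, and the spherical areas of the sets
$\eta_n(W)$ have a finite sum. So all limit functions are constant,
and the diameters of the paths $\eta_n\circ\delta$ tend to $0$. These
paths fit together to a curve, whose accumulation set is a continuum
in $X$. Since $g(\eta_n(\delta(1)))=\eta_n(\delta(0))$, this continuum
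consists of fixed points, so it is a single point.
\end{proof}

For $g=N$, the disjointness hypothesis holds whenever $\eta_0(W)$ is
relatively compact in $U_\xi\sm\{\xi\}$, because $\eta_0(W)$ is then
disjoint from its images under all high iterates.

The next lemma goes back to \cite{Prz,Shi} for rational maps. Its
proof adapts the argument of \cite{MS}.

\begin{Lemma}[Multiply connected basins separate]
\label{LemHoles}
If $U=U_\xi$ is multiply connected, then there is a Jordan curve
$\Gamma\subset U$ such that each component of $\Cc\sm\Gamma$ contains
a point of $\partial U$ which is a pole or $\infty$.
\end{Lemma}

\begin{proof}
Let $S_0\subset U$ be a small disk about $\xi$ with
$N(\ovl{S_0})\subset S_0$, and let $S_{n+1}$ be the component of
$N^{-1}(S_n)$ containing $\xi$. These domains increase. They exhaust
$U$, since some iterate maps any given path in $U$ into $S_0$. Let
$M\ge1$ be minimal such that $S_M$ is multiply connected, and choose a
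Jordan curve $\Gamma\subset S_M$ with points of $\Cc\sm S_M$ on both
sides. The domain $S_{M-1}$ is a conformal disk which $N$ maps into
itself. Let $Q\subset S_{M-1}$ be a closed hyperbolic disk about $\xi$
containing $N(\Gamma)$. Then $N(Q)\subset Q$, and $U\sm Q$ is
connected.

Let $D$ be a component of $\Cc\sm\Gamma$. If $D\cap U$ is not
relatively compact in $X$, then $\infty\in D\cap\partial U$ and we are
done. Otherwise $D\cap U$ contains finitely many critical points, and
their orbits meet $U\sm Q$ in a finite set $Z$. There is a point in
$D\cap\partial S_M$; it lies in $X$, and its image is not in
$S_{M-1}$. Near it we find $x\in D\cap S_M$ such that both $x$ and
$N(x)$ lie in $U\sm(Q\cup Z)$. Join $N(x)$ to $x$ by a simple arc
$\delta$ in $U\sm(Q\cup Z)$, and let $W$ be a simply connected
neighborhood of $\delta$ which is relatively compact in this set.

Starting with $\eta_0=\id$, we construct branches $\eta_n$ of $N^{-n}$
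on $W$ such that $x_n:=\eta_n(\delta(1))$ lies in $D\cap U$ and
$N(x_n)=\eta_n(\delta(0))$. Given $\eta_n$, let $W'$ be the component
of $N^{-1}(\eta_n(W))$ containing $x_n$. Since $\eta_n(W)$ misses $Q$,
the domain $W'$ misses $\Gamma$, and so $W'\subset D\cap U$. Thus
$N\colon W'\to\eta_n(W)$ is proper. It has no critical points because
$W\cap Z=\emptyset$, so it is conformal. Put
$\eta_{n+1}:=(N|_{W'})^{-1}\circ\eta_n$. Then \eqref{EqChain} holds
and the induction continues.

By Lemma~\ref{LemLanding}, the $\eta_n$ converge to a fixed point in
$\ovl{D\cap U}$. It is not $\xi$, since all $\eta_n(W)$ miss $Q$. So
it is a pole or $\infty$, and it lies on $\partial U$ and hence in
$D$.
\end{proof}

\subsection{Channels}
\label{SecChannels}

Let $g$ be either $N$ or a polynomial, and let $U$ be a simply
connected immediate basin of an attracting fixed point of $g$, with
$\ovl U\subset X$ and $\ovl U\ne\Cc$. Let $\varphi\colon\D\to U$ be a
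Riemann map sending $0$ to the fixed point. Since $g\colon U\to U$ is
proper, $B=\varphi^{-1}\circ g\circ\varphi$ is a finite Blaschke
product, of degree at least two. Borrowing a term from \cite{HSS}, we
call each fixed point $\omega\in\partial\D$ of $B$ a \emph{channel} of
$U$. It has a \emph{multiplier} $\lambda=B'(\omega)>1$.

Let $\psi$ be a local linearizing map, with $\psi(0)=\omega$ and
$\psi(\lambda t)=B(\psi(t))$, which sends small $t\in\HH$ into $\D$.
Put $\chi:=\varphi\circ\psi$. Lemma~\ref{LemLanding} applies to
$\eta_n(t)=\chi(\lambda^{-n}t)$ on
$\{t\in\HH: r\lambda^{-2}<|t|<r\}$ for small $r$. Hence
$\chi(\lambda^{-n}t)$ converges, locally uniformly in $\HH$, to a
fixed point $a\in\partial U$. We say that the channel \emph{lands} at
$a$.

Suppose that $a$ is repelling with multiplier $\rho$. Let $\kappa$ be
a linearizing coordinate, mapping a neighborhood of $a$ onto a disk
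about $0$, with $\kappa\circ g=\rho\kappa$ near $a$. The expression
\[
 \Phi(t):=\rho^n\kappa(\chi(\lambda^{-n}t))
\]
is independent of $n$ for large $n$. It defines a univalent map
$\Phi\colon\HH\to\C^*$ with $\Phi(\lambda t)=\rho\,\Phi(t)$. Different
channels landing at $a$ give disjoint images $\Phi(\HH)$, because for
$u\in\Phi(\HH)$ the sequence $\kappa^{-1}(\rho^{-n}u)$ determines both
$U$ and $\omega$.

We need the following form of the Pommerenke--Levin--Yoccoz
inequality.

\begin{Lemma}[Length and area]
\label{LemPLY}
Let $\rho>1$, and let $\Phi_i\colon\HH\to\C^*$ be univalent maps with
disjoint images such that $\Phi_i(\lambda_it)=\rho\,\Phi_i(t)$, where
$\lambda_i>1$. Then $\sum_i1/\log\lambda_i\le2/\log\rho$. The
inequality is strict if there is a disk which misses all the images.
\end{Lemma}

\begin{proof}
The torus $\C^*/\rho^{\Z}$ with the metric $|du|/|u|$ has area
$2\pi\log\rho$. For $0<\theta<\pi$, the Cauchy--Schwarz inequality
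gives
\[
 (\log\rho)^2\le
 \Bigl(\int_1^{\lambda_i}\Bigl|\frac{\Phi_i'}{\Phi_i}(re^{i\theta})\Bigr|\,dr\Bigr)^2
 \le\log\lambda_i\int_1^{\lambda_i}
 \Bigl|\frac{\Phi_i'}{\Phi_i}(re^{i\theta})\Bigr|^2r\,dr .
\]
So the projection of $\Phi_i(\HH)$ to the torus has area at least
$\pi(\log\rho)^2/\log\lambda_i$. These projections are disjoint, and
in the second case they miss an open set.
\end{proof}

For an immediate basin $U$ of $N$ and a pole $a$, put
\[
 \Omega(U,a):=\{u\in\C^*:\kappa^{-1}(\rho^{-n}u)\in U
 \text{ for all large }n\}.
\]
These sets are invariant under multiplication by $\rho^{\pm1}$, and
they are disjoint for different $U$. If a channel of $U$ lands at $a$,
then $\Phi(\HH)\subset\Omega(U,a)$.

\begin{Lemma}[A free disk]
\label{LemFree}
Given a pole $a$ and finitely many bounded immediate basins $U_i$,
there is a disk in $\C^*$ which misses all $\Omega(U_i,a)$.
\end{Lemma}

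\begin{proof}
The set $\bigcup\ovl{U_i}$ is compact in $\C$ and forward invariant.
It is not a neighborhood of $a$, for otherwise Cauchy's estimate would
bound $(N^{\circ n})'(a)=\rho^n$. On the other hand,
$\kappa^{-1}(u)\in U_i$ for every $u\in\Omega(U_i,a)$ in the range of
$\kappa$.
\end{proof}

\begin{Lemma}[Channels of bounded basins]
\label{LemChannels}
The channels of a bounded simply connected immediate basin land at
poles, and their multipliers satisfy $\sum1/\log\lambda\ge w(1)$.
Given finitely many such basins, those of their channels which land at
a given pole of order $m$ satisfy $\sum1/\log\lambda<2w(m)$.
\end{Lemma}

\begin{proof}
The landing points are finite fixed points on the boundary of the
basin, hence poles. If the root has multiplicity $k$, then $B$ has
multiplier $1-1/k$ at $0$ and at $\infty$. The rational fixed point
formula \cite[\S12]{Mil1} gives $\sum1/(\lambda-1)=2k-1\ge1$. Since
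$1/\log\lambda=w(1/(\lambda-1))$, the first inequality follows by
subadditivity. The second follows from Lemmas~\ref{LemPLY}
and~\ref{LemFree}, because $1/\log\rho=w(m)$.
\end{proof}

\subsection{Few Roots are Exceptional}

We can now prove the upper bounds.

\begin{Theorem}[Immediate basins]
\label{ThmMain}
Let $f$ be meromorphic on $\C$ and not a polynomial of degree at most
one.
\begin{enumerate}
\item One can assign to every exceptional root $\xi$ a pole on
$\partial U_\xi$, in such a way that a pole of order $m$ is used at
most $\nu(m)$ times.
\item One can assign to every multiply connected immediate basin a
pole on its boundary, in such a way that no pole is used twice.
\end{enumerate}
In particular, if $f$ has exactly $p$ poles, of orders
$m_1,\dots,m_p$, then at most $p$ immediate basins are multiply
connected, and all but at most $\sum_j\nu(m_j)$ immediate basins are
simply connected and unbounded.
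\end{Theorem}

\begin{proof}
For every exceptional root $\xi$ we define a finite set
$A_\xi\subset\partial U_\xi$. If $U_\xi$ is simply connected, and thus
bounded, $A_\xi$ consists of the landing points of its channels.
Otherwise $A_\xi$ consists of two points given by
Lemma~\ref{LemHoles}; they are separated by a curve
$\Gamma_\xi\subset U_\xi$.

Let $E$ be a finite set of exceptional roots. Split it into the set
$E'$ of roots with simply connected immediate basins and the rest
$E''$. Let $A$ be the set of poles in $\bigcup_{\xi\in E}A_\xi$, and
write $m_a$ for the order of $a\in A$. We claim that
\begin{equation}\label{EqHall}
 |E|\le\sum_{a\in A}\nu(m_a).
\end{equation}
Take the finest partition of $A$ for which each $A_\xi$ with
$\xi\in E'$ lies in one class, and let $c$ be the number of classes.
If a class $C$ contains $A_\xi$ for exactly $n_C$ roots $\xi\in E'$,
then Lemma~\ref{LemChannels} gives
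\[
 n_C<\sum_{a\in C}\frac{2w(m_a)}{w(1)}
 =\sum_{a\in C}\frac{\log4}{\log(1+1/m_a)}\le\sum_{a\in C}\nu(m_a).
\]
The outer terms are integers, so summing over the classes yields
$|E'|\le\sum_{a\in A}\nu(m_a)-c$.

Now form a graph whose vertices are the $c$ classes and $\{\infty\}$.
For each $\xi\in E''$, draw an edge between the vertices containing
the two points of $A_\xi$. Suppose that the edge of $\xi$ lies on a
cycle, possibly of length one or two. Then the two points of $A_\xi$
lie in a connected union of closures of immediate basins other than
$U_\xi$. This union misses $\Gamma_\xi$, which is impossible. So the
graph is a forest on $c+1$ vertices, and $|E''|\le c$. This proves
\eqref{EqHall}, and also $|E''|\le|A|$.

By Hall's theorem \cite{Hall}, a family of finite sets has distinct
representatives if any $n$ of the sets together contain at least $n$
elements. Applied to the sets $A_\xi\sm\{\infty\}$ of the multiply
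connected basins, this gives (2). For (1), use all exceptional roots
and replace each pole $a$ by $\nu(m_a)$ copies of itself.
\end{proof}

\begin{Corollary}[The zeta function]
\label{CorZeta}
For Newton's method of the Riemann zeta function, every immediate
basin is simply connected, and the immediate basin of every zero other
than $-2$ is unbounded.
\end{Corollary}

\begin{proof}
The only pole is the simple pole at $1$. On $(1,\infty)$ we have
$\zeta>0>\zeta'$, so $N(x)>x$ and all orbits tend to $\infty$. Hence
no curve in a basin separates $1$ from $\infty$, and
Lemma~\ref{LemHoles} gives simple connectivity. By
Lemma~\ref{LemChannels}, at most one immediate basin $U_\xi$ is
bounded. By symmetry $\xi$ is real, hence a trivial zero. A channel
provides a path from $\xi$ to $1$ in $U_\xi\cup\{1\}$, which we may
fold into the closed upper half plane. If $\xi<-2$, then this path and
its mirror image form a closed curve in $\ovl{U_\xi}$ that winds
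around $-2$. Then $U_{-2}$ is bounded as well, a contradiction.
\end{proof}

\section{Extremal Examples}
\label{SecExamples}

\subsection{Model Polynomials}

The Newton map of $1-z^{-n}$ is the polynomial $z+z(1-z^n)/n$. It has
$n$ bounded immediate basins, each with one channel of multiplier $2$
landing at the pole $0$ of order $n$. Lemma~\ref{LemChannels} would
allow the same configuration at a pole of any order $m$ with
$(1+1/m)^n<4$. We will reach all these orders by deforming the
polynomial near its filled Julia set. For later use, we treat more
general configurations at the same time.

\begin{Definition}[Weighted forest]
A \emph{weighted forest} is a finite graph without cycles, with black
and white vertices, in which each edge $e$ joins a black to a white
vertex and has a weight $t_e>0$, and in which the weights at each
white vertex have sum $1$. The \emph{load} of a black vertex is the
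sum of $w(t_e)$ over its edges.
\end{Definition}

The polynomial above corresponds to a star with black center and $n$
edges of weight $1$.

\begin{Lemma}[Models]
\label{LemModel}
For every weighted tree with at least one edge there is a hyperbolic
polynomial $P$ with connected filled Julia set $K$ and the following
properties. The finite fixed points correspond to the vertices; the
white ones are superattracting and the black ones repelling. The
channels of the white vertices correspond to the edges; the channel of
$e$ lands at the black end of $e$ and has multiplier $1+1/t_e$.
\end{Lemma}

\begin{proof}
Embed the tree in the plane, and let $d$ be its number of vertices. By
Tischler's theorem \cite[Theorem~4.2]{Tis}, there is a polynomial of
degree $d$ whose critical points are all fixed, and for which the
fixed internal rays of the finite critical points form the given tree.
The critical points are the white vertices, and the landing points are
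the black vertices. These are all $d$ finite fixed points.

Within the hyperbolic component of this polynomial the landing pattern
of the channels does not change. By \cite[\S\S4--5]{Mil2}, the
Blaschke products of the bounded immediate basins, each fixing $0$ and
with one marked channel, take all values of the given degrees
independently as the polynomial varies in this component. At a white
vertex, choose points $\omega_e\in\partial\D$ in the cyclic order of
its edges, and prescribe $B$ by
\[
 \frac{z+B(z)}{z-B(z)}=\sum_et_e\,\frac{\omega_e+z}{\omega_e-z}.
\]
This is a Blaschke product of the right degree, with $B(0)=B'(0)=0$,
$B(\omega_e)=\omega_e$ and $B'(\omega_e)=1+1/t_e$.
\end{proof}

\subsection{Changing the Multipliers}

Fix $P$ as in Lemma~\ref{LemModel}, of degree $d$. At a black vertex
$a$ with multiplier $\rho\in\C$, the map $\kappa^{-1}$ extends to an
entire function $L$ with $L(\rho u)=P(L(u))$.

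\begin{Lemma}[Deforming one torus]
\label{LemTorus}
Let $\rho'>1$ be such that the load of $a$ is less than $2/\log\rho'$.
Then there is a quasiconformal homeomorphism $H$ of $\C$ with
$H(\rho u)=\rho'H(u)$ whose Beltrami coefficient vanishes on
$L^{-1}(K)$.
\end{Lemma}

\begin{proof}
We begin with an observation, in the notation of
Section~\ref{SecChannels}, about any immediate basin of $P$, including
that of $\infty$.
\begin{itemize}
\item[$(*)$] Suppose that $\varphi(z_n)=L(\rho^{-n}u)$ for all $n$,
and that $(z_n)$ accumulates only at channels. Then $z_n$ converges to
a channel which lands at $a$, and $u\in\Phi(\HH)$ for this channel.
\end{itemize}
Indeed, $z_n=B(z_{n+1})$ implies $z_n-z_{n+1}\to0$, so $z_n$ converges
to one channel. Hence $z_n=\psi(\lambda^{-n}t)$ for some $t\in\HH$ and
all large $n$, and $u=\Phi(t)$.

\emph{Step 1: the complement of $L^{-1}(K)$.}
As $K$ is locally connected, the Riemann map $\varphi$ of $\Cc\sm K$
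extends continuously to $\ovl\D$. The set $\varphi^{-1}(a)$ is finite
and non-empty, and $P$ permutes the corresponding external rays
\cite[\S\S18--19]{Mil1}. Now $P$ preserves the cyclic order of arcs
ending at $a$, and an edge at $a$ provides an invariant germ of an arc
in $K$. So each of these rays is fixed. By $(*)$,
\[
 \C\sm L^{-1}(K)=\Phi_1(\HH)\cup\dots\cup\Phi_q(\HH),
\]
where the $\Phi_j$ belong to the channels of $\Cc\sm K$ landing at $a$.

For $0<\alpha<\pi/2$, let $A_j(\alpha)$ be the projection of
$\Phi_j(\{\alpha\le\arg t\le\pi-\alpha\})$ to the torus
$\C^*/\rho^{\Z}$. These are $q$ disjoint essential closed annuli with
analytic boundaries. Their complement consists of $q$ open annuli
$R_j(\alpha)$, which shrink as $\alpha\searrow0$. We normalize moduli
so that $\HH/\lambda^{\Z}$ has modulus $\pi/\log\lambda$, and put
$M_j:=\lim_{\alpha\to0}\md R_j(\alpha)$.

\emph{Step 2: $\sum M_j$ is at most $\pi$ times the load of $a$.}
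Suppose that $M_j>0$ and write $M_j=\pi/\log\Lambda$. Embed
$\HH/\Lambda^{\Z}$ conformally and essentially into $R_j(\alpha)$. The
core curve is homotopic to that of $A_1(\alpha)$. So, with the right
orientation, the embedding lifts to a map $F_\alpha\colon\HH\to\C^*$
with $F_\alpha(\Lambda t)=\rho F_\alpha(t)$. After a dilation of $\HH$
we have $|F_\alpha(i)|=1$. For small $\alpha$ these maps omit a fixed
open set, so they have a limit function $F$ as $\alpha\to0$. It
satisfies the same two equations and is thus non-constant. By Step~1,
$L(F(\HH))\subset K$.

The set $L(F(\HH))$ is open, connected and $P$-invariant, so it lies
in the immediate basin of a white vertex. Let $\varphi$ now be the
Riemann map of this basin, and put
$z_n:=\varphi^{-1}(L(F(i\Lambda^{-n})))$. Then $|z_n|\to1$, and by the
Schwarz lemma the hyperbolic distance between $z_{n+1}$ and
$z_n=B(z_{n+1})$ is at most $\log\Lambda$. Hence $(*)$ applies with
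$u=F(i)$, and $z_n$ converges to the channel of an edge $e$ at $a$. If
$\lambda$ is its multiplier, then
$(1-|z_n|)/(1-|z_{n+1}|)\to\lambda$, which forces
$\log\lambda\le\log\Lambda$. Thus
$M_j\le\pi/\log\lambda=\pi w(t_e)$. The set $\Phi(\HH)$ of this channel
is connected, lies in $L^{-1}(K)$ and contains $F(i)$, so it projects
into $R_j(\alpha)$. Therefore different $j$ give different edges, and
the claim follows.

\emph{Step 3: the map $H$.}
Fix $\alpha$ with $\sum\md R_j(\alpha)<2\pi/\log\rho'$. The annuli
$R_j(\alpha)$ and $A_j(\alpha)$ lift to $2q$ strips in $\C^*$ which
alternate around $0$. Choose $q$ sectors at $0$ with angles
$\log\rho'\cdot\md R_j(\alpha)$, in the same cyclic order and with
disjoint closures in $\C^*$. Map the lift of $R_j(\alpha)$ conformally
onto the $j$-th sector, conjugating multiplication by $\rho$ to
multiplication by $\rho'$. These maps extend analytically to the
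boundary curves. Interpolate by equivariant diffeomorphisms from the
remaining closed strips onto the remaining closed sectors. The
resulting map $H$ is quasiconformal because the torus is compact.
\end{proof}

The Beltrami coefficient of $H$ need not descend under $L$ to the
dynamical plane. We transplant it only to one fundamental annulus very
close to $K$.

\begin{Lemma}[Prescribing multipliers]
\label{LemMultipliers}
Let $a_1,\dots,a_p$ be the black vertices, and let $\rho_j'>1$ be such
that the load of $a_j$ is less than $2/\log\rho_j'$. Then there is a
quasiconformal homeomorphism $h$ of $\C$ such that
$h\circ P\circ h^{-1}$ is holomorphic near $h(K)$ and has multiplier
$\rho_j'$ at $h(a_j)$ for every $j$.
\end{Lemma}

\begin{proof}
Let $\rho_j$, $\kappa_j$, $L_j$ belong to $a_j$, where the $\kappa_j$
have disjoint domains $V_j$. Let $\sigma$ be a Beltrami coefficient on
$\C$ which is invariant under multiplication by $\rho_j$. The solution
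of the Beltrami equation fixing $0$ and $1$ conjugates this
multiplication to multiplication by a number $r_j(\sigma)$ with
$|r_j(\sigma)|>1$. This number depends holomorphically on parameters,
and it is continuous under pointwise convergence of coefficients whose
norms are bounded away from $1$ \cite{AB}.

Lemma~\ref{LemTorus} gives two such coefficients $\sigma_j^0$ and
$\sigma_j^1$, both vanishing on $L_j^{-1}(K)$, with
$1<r_j(\sigma_j^0)<r_j(\sigma_j^1)=\rho_j'$. Put
$\sigma_j^\tau:=(1-\tau)\sigma_j^0+\tau\sigma_j^1$ for $\tau$ in a
connected neighborhood $Y\subset\C$ of $[0,1]$, so small that the
norms stay bounded away from $1$. The map
\[
 r\colon Y^p\to\C^p,\qquad
 r(\tau_1,\dots,\tau_p):=\bigl(r_j(\sigma_j^{\tau_j})\bigr)_j
\]
takes the value $(\rho_j')_j$ at $(1,\dots,1)$. This point is isolated
in its fiber, since each coordinate function is a non-constant
function of its own variable.

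Let $G$ be the Green's function of $K$, and let
$E_s:=\{s\le G<ds\}$ for $s>0$. Define a Beltrami coefficient $\mu_s$,
depending on $(\tau_j)_j\in Y^p$, as follows. On $E_s\cap V_j$ it is
$\kappa_j^*\sigma_j^{\tau_j}$, and on the rest of $E_s$ it is $0$.
Extend it to $\{0<G<s\}$ by pulling back under the iterates of $P$,
and by $0$ to the rest of $\C$. If $h$ solves the Beltrami equation
for $\mu_s$, then $h\circ P\circ h^{-1}$ is holomorphic on
$h(\{G<s\})$. Its multiplier at $h(a_j)$ is $r_j(\sigma_{j,s})$, where
$\sigma_{j,s}$ is the $\rho_j$-invariant coefficient that agrees with
$L_j^*\mu_s$ on the neighborhood $\{G\circ L_j<ds\}$ of $0$.

We claim that $\sigma_{j,s}\to\sigma_j^{\tau_j}$ pointwise as $s\to0$.
Both vanish on $L_j^{-1}(K)$. For any other $u$, there is a unique
$n\in\Z$ with $L_j(\rho_j^{-n}u)\in E_s$, and $n\to\infty$ as $s\to0$.
So for small $s$ the point $\rho_j^{-n}u$ lies in $\kappa_j(V_j)$. The
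two coefficients agree at this point by construction, and hence at $u$
by invariance.

Thus the holomorphic maps
$(\tau_j)_j\mapsto(r_j(\sigma_{j,s}))_j$ converge to $r$ pointwise,
and by Vitali's theorem locally uniformly. By Rouch\'e's theorem in
$\C^p$, they take the value $(\rho_j')_j$ when $s$ is small.
\end{proof}

\subsection{The Bounds are Attained}

We now turn these local maps into a single Newton map. In doing so we
gain one more exceptional root for each tree.

\begin{Lemma}[Realization]
\label{LemRealization}
Consider a weighted forest with $c$ components, $n$ white vertices and
$p$ black vertices. Let $m_1,\dots,m_p$ be positive integers such that
the load of the $j$-th black vertex is less than $2w(m_j)$. Then there
is a transcendental meromorphic function with exactly $p$ poles, of
orders $m_1,\dots,m_p$, which has at least $n$ bounded simply
connected and at least $c$ multiply connected immediate basins.
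\end{Lemma}

\begin{proof}
For each tree of the forest there are a bounded Jordan domain $D$, a
closed Jordan disk $\Delta\subset\Cc\sm\ovl D$ with $\infty$ in its
interior $\Delta^\circ$, and a holomorphic function $g$ near $\ovl D$,
such that $g(\partial D)\subset\Delta^\circ$ and the fixed points of
$g$ in $\ovl D$ correspond to the vertices, with multiplier $0$ at the
white ones and $1+1/m_j$ at the black ones. For an isolated black
vertex, take a linear map and round disks. Otherwise take
$g=h\circ P\circ h^{-1}$ from Lemma~\ref{LemMultipliers},
$D=h(\{G<s\})$ and $\Delta=\Cc\sm h(\{G<s'\})$, where $s$ is small and
$s<s'<ds$.

Change coordinates by a M\"obius map which sends a point outside
$\ovl D\cup\Delta$ to $\infty$, and keep the notation. Let
$\xi\in\Delta^\circ$ be the image of the old point $\infty$; then $g$
omits $\xi$ on $\ovl D$. Join $\partial D$ to $\partial\Delta$ by an
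arc $I\subset\C$ which meets $\ovl D\cup\Delta$ only at its ends.
Extend $g$ continuously so that $g=\xi$ on $\Delta$ and
$g(I)\subset\Delta^\circ$. The only new fixed point is $\xi$. After
translations, the sets $\ovl D\cup I\cup\Delta$ of the different trees
lie in disjoint disks. Their union $C$ is compact with connected
complement, and $g$ is defined on all of $C$.

Let $f_0$ be a rational function whose finite zeros are simple and lie
at the white vertices and the $c$ points $\xi$, and whose finite poles
lie at the black vertices and have orders $m_j$. At a fixed point $x$,
the function $1/(z-g(z))$ has a simple pole with residue
$1/(1-g'(x))$, which is $1$ or $-m_j$. Hence
\[
 \frac1{z-g(z)}-\frac{f_0'(z)}{f_0(z)}
\]
is continuous on $C$ and holomorphic in its interior. By Mergelyan's
theorem it is the uniform limit on $C$ of the derivatives of
non-constant polynomials $q_l$. The Newton maps of $f_0e^{q_l}$ then
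converge to $g$ uniformly on $C$ in the spherical metric. Take
$f=f_0e^{q_l}$ with $l$ so large that, for each tree, $N=N_f$ maps
$\partial D\cup I\cup\Delta$ into $\Delta^\circ$ and omits $\xi$ on
$\ovl D$.

By the Schwarz lemma all orbits in $\Delta$ tend to $\xi$, so the
connected set $\partial D\cup I\cup\Delta$ lies in $U_\xi$. The curve
$\partial D$ separates a pole from $\infty$. Both are fixed points of
the rational map $N$, so $U_\xi$ is multiply connected.

The immediate basin $U$ of a white vertex misses $\partial D$, so it
lies in $D$ and is bounded. To see that it is simply connected, return
to the old coordinate, in which $N$ is finite on $\ovl D$. All
iterates map a Jordan curve in $U$ into $D$. By induction and the
argument principle, they also map its inside into $D$. By the maximum
principle the inside then belongs to $U$.
\end{proof}

\begin{Theorem}[Sharpness]
\label{ThmSharp}
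For all positive integers $m_1,\dots,m_p$ there is a transcendental
meromorphic function with exactly $p$ poles, of these orders, which
has exactly $\sum_j\nu(m_j)$ exceptional roots and exactly $p$
multiply connected immediate basins.
\end{Theorem}

\begin{proof}
Take $p$ stars with black centers, the $j$-th of which has
$\nu(m_j)-1$ edges of weight $1$. By the definition of $\nu$, the load
$(\nu(m_j)-1)\,w(1)$ is less than $2w(m_j)$.
Lemma~\ref{LemRealization} gives at least the stated numbers, and
Theorem~\ref{ThmMain} shows that there are no more.
\end{proof}

\remark
There are rational examples as well: in the proof of
Lemma~\ref{LemRealization}, replace $e^{q_l}$ by $(1+q_l/M)^M$ with a
large integer $M$.

\section{Bounded Immediate Basins}
\label{SecBounded}

It remains to count the bounded basins by themselves. For this we need
a substitute for the formula $\sum1/(\lambda-1)=2k-1$ when the basin
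is multiply connected.

\subsection{A Trace Inequality}

For an open set $O$ and $y\in O$, let $\PK_O(y,x)$ denote the density,
with respect to arc length, of harmonic measure seen from $y$. We use
it only at \emph{smooth} boundary points $x$, meaning that near $x$
the set $O$ is one side of an analytic arc.

The proof of the next lemma uses the idea of changing the root of a
Brownian loop, due to Lawler and Werner~\cite{LW}. The number
$1/(\lambda-1)$ is the mass of the loops that wind once around
$\HH/\lambda^{\Z}$; compare Wang and Xue~\cite{WX}.

\begin{Lemma}[Trace inequality]
\label{LemTrace}
Let $\lambda>1$, and let $O\subset\Omega\subset\HH$ be open sets with
$\lambda O\subset O$ and $\lambda\Omega=\Omega$. Let $\Gamma$ be a
union of arcs of smooth boundary points of $O$ with
$\lambda\Gamma\subset O$. Then
\[
 \int_\Gamma\PK_O(\lambda x,x)\,|dx|\le\frac1{\lambda-1}.
\]
The inequality is strict if $\HH\sm\Omega$ contains a disk.
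\end{Lemma}

\begin{proof}
The integral is conformally invariant. So we may replace $\HH$ by the
strip $\Sigma=\{0<\operatorname{Im}z<\pi\}$, and multiplication by
$\lambda$ by translation by $\ell=\log\lambda$. For $n\in\Z$, let
$H_n(t;y,z)$ be the Dirichlet heat kernel of $O-n\ell$ for the
standard Laplacian, extended by zero. These kernels increase with $n$,
and they are bounded by the kernels $H_\Omega\le H_\Sigma$ of $\Omega$
and $\Sigma$.

For $x\in\Gamma$, let $J(t;y,x)$ be the inward normal derivative of
$H_0(t;y,\cdot)$ at $x$. It is the joint density of the time and place
at which Brownian motion from $y$ leaves $O$, so
$\PK_O(y,x)=\int_0^\infty J(t;y,x)\,dt$. For $0<s<t$, the semigroup
property and the identity $H_0(s;x+\ell,z)=H_1(s;x,z-\ell)$ give
\[
 J(t;x+\ell,x)=\int_OJ(t-s;z,x)\,H_1(s;x,z-\ell)\,dA(z).
\]
Integrate this over $s\in(0,t)$ and $x\in\Gamma$. For fixed $z$, the
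strong Markov property shows that the resulting integrand is the
density of those paths from $z$ to $z-\ell$ in time $t$ which stay in
$O-\ell$, but leave $O$ and first do so through $\Gamma$. Therefore
\[
 t\int_\Gamma J(t;x+\ell,x)\,|dx|
 \le\int_\Sigma(H_1-H_0)(t;z,z-\ell)\,dA(z).
\]
Cut $\Sigma$ into the translates of
$Q=\Sigma\cap\{0\le\operatorname{Re}z<\ell\}$. The right hand side
becomes a telescoping sum:
\begin{align*}
 \sum_{n\in\Z}\int_Q(H_{n+1}-H_n)(t;z,z-\ell)\,dA
 &\le\int_QH_\Omega(t;z,z-\ell)\,dA\\
 &\le\int_QH_\Sigma(t;z,z-\ell)\,dA
 =\frac{\ell\,e^{-\ell^2/4t}}{\sqrt{4\pi t}}\sum_{j\ge1}e^{-j^2t}.
\end{align*}
The second inequality is strict if $\Sigma\sm\Omega$ contains a disk.
Now divide by $t$ and integrate over $t>0$. Since
$\int_0^\infty\ell(4\pi t^3)^{-1/2}e^{-\ell^2/4t-j^2t}\,dt=e^{-j\ell}$,
the bound is $\sum_{j\ge1}\lambda^{-j}=1/(\lambda-1)$.
\end{proof}

\subsection{The Mass of a Basin at a Pole}

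Let $U=U_\xi$ be bounded, of any connectivity. Then $N\colon U\to U$
is proper. Let $Z$ consist of $\xi$ and the orbits of the finitely
many critical points in $U$. This set is compact and countable, and
all iterates of $N|_U$ are coverings over $U\sm Z$. Fix a round disk
$S$ about $\xi$ with $\ovl S\subset U$, $N(\ovl S)\subset S$ and
$\partial S\cap Z=\emptyset$.

Let $a$ be a pole. The set $\Omega(U,a)$ is open. Indeed, let $V$ be a
small disk about one of its points, with
$\kappa^{-1}(\rho^{-n}V)\subset U$ for one large $n$. For all larger
$n$, this set is a connected subset of the basin which meets $U$, so
it lies in $U$ too. The formula
$L(u):=N^{\circ n}(\kappa^{-1}(\rho^{-n}u))$, for large $n$, defines a
holomorphic map $L\colon\Omega(U,a)\to U$ with $L(\rho u)=N(L(u))$.

The map $L$ is a covering over $U\sm Z$. To see this, let $W$ be a
disk which is relatively compact in $U\sm Z$, and let $L(u)\in W$. Let
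$\eta_n$ be the branch of $N^{-n}$ on $W$ sending $L(u)$ to
$L(\rho^{-n}u)$. As in Lemma~\ref{LemLanding}, all limit functions are
constant, so $\eta_n\to a$. Then $\lim\rho^n\kappa\circ\eta_n$ is an
inverse branch of $L$ on $W$ through $u$.

Call a component $\Omega$ of $\Omega(U,a)$ \emph{invariant} if
$\rho\Omega=\Omega$. In this case put $O:=\Omega\cap L^{-1}(S)$ and
$\Gamma:=\Omega\cap L^{-1}(\partial S)$. The points of $\Gamma$ are
smooth boundary points of $O$, and $\rho(O\cup\Gamma)\subset O$. We
define the \emph{mass} of $\Omega$ as
\[
 \tau(\Omega):=\int_\Gamma\PK_O(\rho u,u)\,|du| .
\]

\begin{Lemma}[Total mass]
\label{LemMass}
The sum of $\tau(\Omega)$, over all poles $a$ and all invariant
components $\Omega$ of $\Omega(U,a)$, is at least $1$.
\end{Lemma}

\begin{proof}
Fix $x\in\partial S$ with $y:=N(x)\notin Z$; this excludes only
countably many $x$. Recall Myrberg's formula: the Green's function of
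a domain is the sum of the Green's function of its universal cover
over a fiber. Closed countable sets do not affect Green's functions.
So the Green's function of $S$ with singularity at $y$ is, near $x$, a sum of
positive harmonic functions that vanish on $\partial S$, one for each
homotopy class $\delta$ of paths from $y$ to $x$ through $S\sm Z$.
After reflection in $\partial S$, the sum may be differentiated term
by term. This gives
\[
 \PK_S(y,x)=\sum_\delta c(\delta),\qquad c(\delta)\ge0 .
\]
Now let $\Omega$ be an invariant component, and let $u\in\Gamma$ with
$L(u)=x$. Since $L\colon O\sm L^{-1}(Z)\to S\sm Z$ is a covering, the
same formula shows that $\PK_O(\rho u,u)/|L'(u)|$ is the sum of
$c(\delta)$ over those classes which lift to a path from $\rho u$ to
$u$.

We claim that every class has such a lift, for some $a$, $\Omega$ and
$u$. Lift a path in the class to the universal cover of $U\sm Z$, and
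call the lift $\delta$ again. Let $W$ be a relatively compact disk in
the cover which contains $\delta$, and let $\eta_0\colon W\to U\sm Z$
be the projection. Successive lifts under $N$ give maps
$\eta_n\colon W\to U\sm Z$ satisfying \eqref{EqChain}. By
Lemma~\ref{LemLanding}, they converge to a fixed point $a\in\ovl U$.
They all avoid a forward invariant neighborhood of $\xi$, so $a$ is a
pole. For large $n$, the path $\rho^n\kappa\circ\eta_n\circ\delta$ is
independent of $n$, lies in $\Omega(U,a)$, and is a lift of the given
path under $L$. By \eqref{EqChain} it runs from $\rho u$ to $u$ for
some $u$, so its component is invariant. This proves the claim.

It follows that
$\PK_S(N(x),x)\le\sum_{a,\Omega,u}\PK_O(\rho u,u)/|L'(u)|$. Assume
$\xi=0$, let $k$ be its multiplicity, and integrate over
$x=re^{i\theta}\in\partial S$:
\[
 \sum\tau(\Omega)\ge\int_{\partial S}\PK_S(N(x),x)\,|dx|
 =\frac1{2\pi}\int_0^{2\pi}\operatorname{Re}\frac{x+N(x)}{x-N(x)}\,d\theta
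 =2k-1,
\]
by the mean value property.
\end{proof}

\subsection{The Number of Bounded Basins}

\begin{Theorem}[Bounded immediate basins]
\label{ThmBounded}
Let $n,m_1,\dots,m_p$ be positive integers. The following are
equivalent.
\begin{enumerate}
\item Some meromorphic function with exactly $p$ poles, of orders
$m_1,\dots,m_p$, has at least $n$ bounded immediate basins.
\item There is an $n\times p$ matrix $(t_{ij})$ with non-negative
entries such that
\[
 \sum_jt_{ij}=1\ \text{ for all }i,\qquad
 \sum_iw(t_{ij})<2w(m_j)\ \text{ for all }j .
\]
\end{enumerate}
In this case the $n$ basins can be chosen simply connected.
\end{Theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $U_1,\dots,U_n$ be bounded immediate basins,
and let $a_1,\dots,a_p$ be the poles. Say that $U_i$ \emph{reaches}
$a_j$ if $\Omega(U_i,a_j)$ has an invariant component, and let
$\tau_{ij}$ be the total mass of these components. We claim that if at
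least two of the basins reach $a_j$, then the $\tau_{ij}$ are finite
and
\begin{equation}\label{EqColumn}
 \sum_iw(\tau_{ij})<2w(m_j).
\end{equation}
Consider the invariant components $\Omega$ of all the sets
$\Omega(U_i,a_j)$; there are at least two. For each of them
$\Omega\cup\{0,\infty\}$ is connected. So $0$, $\infty$ and all the
other invariant components lie in a single component $C(\Omega)$ of
$\Cc\sm\Omega$. Put $\widehat\Omega:=\Cc\sm C(\Omega)$. This is a
simply connected domain in $\C^*$ which contains $\Omega$ and is
invariant under multiplication by $\rho=1+1/m_j$. If
$\Omega'\ne\Omega$, then $\widehat\Omega$ misses $\Omega'$ and meets
$C(\Omega')$, so it lies in $C(\Omega')$. Hence the domains
$\widehat\Omega$ are disjoint.

By Koebe's theorem the hyperbolic density of $\widehat\Omega$ is at
least $1/(2|u|)$. So multiplication by $\rho$ moves every point a
distance at least $\frac12\log\rho$, and is a hyperbolic automorphism.
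Thus there are $\lambda_\Omega>1$ and a conformal map
$\Phi\colon\HH\to\widehat\Omega$ with
$\Phi(\lambda_\Omega t)=\rho\,\Phi(t)$. Subadditivity and
Lemmas~\ref{LemTrace} and~\ref{LemPLY} give
\[
 \sum_iw(\tau_{ij})\le\sum_\Omega w(\tau(\Omega))
 \le\sum_\Omega\frac1{\log\lambda_\Omega}\le2w(m_j).
\]
Take a disk as in Lemma~\ref{LemFree}. If it meets some
$\widehat\Omega$, then the second inequality is strict; otherwise the
third is. This proves \eqref{EqColumn}.

Suppose that some pole is reached by $U_i$ and by none of the other
basins. Then we pick one such pole $a_j$, put $t_{ij}=1$, and fill the
rest of the row with zeros. For every other $i$ we put
$t_{ij}=\tau_{ij}/\sum_{l}\tau_{il}$, which is at most $\tau_{ij}$ by
Lemma~\ref{LemMass}. If $a_j$ is reached by at least two basins, the
condition on the $j$-th column follows from \eqref{EqColumn}.
Otherwise $\sum_iw(t_{ij})\le w(1)<2w(m_j)$.

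$(2)\Rightarrow(1)$. Choose a matrix as in (2) with as few positive
entries as possible. Join a white vertex $i$ to a black vertex $j$ by
an edge of weight $t_{ij}$ whenever $t_{ij}>0$. By
Lemma~\ref{LemRealization}, it suffices to show that this graph has no
cycle.

Suppose that $i_1,j_1,\dots,i_r,j_r$ is a cycle, with indices taken
modulo $r$. Add $x_l$ to $t_{i_lj_l}$ and subtract it from
$t_{i_lj_{l-1}}$; this preserves the row sums. As long as the entries
remain non-negative, concavity shows that $\sum_iw(t_{ij_l})$
increases by at most
\[
 w'(t_{i_lj_l})\,x_l-w'(t_{i_{l+1}j_l})\,x_{l+1}.
\]
Choose a real vector $x\ne0$ on which $r-1$ of these $r$ linear forms
vanish. After a change of sign, the last one is non-positive. Multiply
$x$ by the smallest positive factor for which an entry on the cycle
becomes zero. The new matrix satisfies (2) and has fewer positive
entries, a contradiction.
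\end{proof}

\begin{Corollary}[One pole, or simple poles]
The largest possible number of bounded immediate basins is $\nu(m)-1$
for functions with a single pole of order $m$, and $2p-1$ for
functions with exactly $p\ge1$ poles, all of them simple.
\end{Corollary}

\begin{proof}
For a single pole, condition (2) says $n\,w(1)<2w(m)$. For simple
poles, it implies $n<2p$ because $w(t)\ge t\,w(1)$ on $[0,1]$. To
obtain $n=2p-1$, take as rows the unit vectors $e_1,\dots,e_p$ and the
vectors $\varepsilon e_1+(1-\varepsilon)e_j$ for $j=2,\dots,p$, where
$\varepsilon\in(0,1)$ is so small that $(p-1)\,w(\varepsilon)<w(1)$.
\end{proof}

\end{document}
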